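\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\vm{\vec{m}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\la{\langle}
\def\ra{\rangle}
\let\ld=\ldots

\begin{document}

\title{Bounds in the multidimensional Szemer\'edi theorem along polynomial values of the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This note gives a quantitative form of the multidimensional Szemer\'edi theorem along the shifted primes, due to Bergelson, Leibman and Ziegler \cite{blz}. It covers the dilations $p-1$ and $p+1$ together with every other polynomial in $p$ for which the theorem can hold.

Call a nonconstant $h\in\Z[x]$ with positive leading coefficient {\it admissible\/} if for every $q\in\N$ there is an $r$ coprime to $q$ with $q\mid h(r)$. Examples are $x\pm1$, $(x-1)^2$ and $(x^2-13)(x^2-17)(x^2-221)$. Write $[N]=\{1,\ld,N\}$. Given nonzero $\vm_1,\ld,\vm_k\in\Z^d$, let $N(\delta)$ be the least $N\ge3$ such that every subset of $[N]^d$ of density at least $\delta/2$ contains a configuration $x,x+n\vm_1,\ld,x+n\vm_k$ with $n\ge1$. Our results are the following.

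\begin{thm}\label{main1}
Let $\vm_1,\ld,\vm_k\in\Z^d$ be nonzero and let $h$ be admissible. There is a constant $C$, depending only on these data, such that for every $E\subset\Z^d$ of upper Banach density $d^*(E)\ge\delta>0$ there is a prime
\begin{equation}\label{bound}
p\le\exp\exp\bigl((\log N(\delta))^C\bigr)
\end{equation}
for which $h(p)>0$ and
\[
d^*\bigl(E\cap(E-h(p)\vm_1)\cap\ld\cap(E-h(p)\vm_k)\bigr)\ge N(\delta)^{-C}.
\]
\end{thm}

\begin{thm}\label{main2}
With the same data, let $T$ be a measure preserving action of $\Z^d$ on a probability space $(X,\cB,\mu)$, put $T_i=T(\vm_i)$, and let $\mu(A)\ge\delta>0$. Then there is a prime $p$ satisfying \eqref{bound} for which $h(p)>0$ and
\[
\mu\bigl(A\cap T_1^{-h(p)}A\cap\ld\cap T_k^{-h(p)}A\bigr)\ge N(\delta)^{-C}.
\]
\end{thm}

Furstenberg's correspondence principle derives Theorem~\ref{main1} from Theorem~\ref{main2}. Admissibility cannot be dropped. If it fails at $q$, then only finitely many $h(p)$ are multiples of $q$, and a suitable sublattice of $\Z^d$ contains none of the configurations.

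So every bound for $N(\delta)$, such as the one from hypergraph regularity \cite{go}, passes to the dilations $h(p)$. The point is that the configuration is arbitrary. For nonlinear $h$, the bounds we have found in the literature concern only collinear configurations and corners; we compare them with ours after the proof of Theorem~\ref{main2}.

Below, $\E$ denotes an average, $U^s[N]$ is the normalized Gowers norm, and the positive constants $c,C$ may change from line to line.

\medskip\noindent{\bf Definition.}
A {\it correlation sequence of order $k$\/} is a sequence
$\alpha(n)=\int f_0\cdot T_1^nf_1\cdots T_k^nf_k\,d\mu$,
where the $T_i$ are commuting invertible measure preserving transformations of a probability space and the $f_i$ take values in $[-1,1]$.
\medskip

Two theorems go into the proof. The first is the main new ingredient, and the second half of the note is devoted to it. It says that correlation sequences do not distinguish the sparse set of values of a polynomial from a thickening of that set.

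\begin{thm}\label{comp}
For all $k,D\in\N$ there are $\ell,C\in\N$ and $c>0$ with the following property. Let $w\ge C$, let $Q\in\N$ be divisible by $1,\ld,w$, and let $M\in\N$ be divisible by $Q^C$. Let $P\in\Z[y]$ have degree $D$, coefficients of modulus at most $Q$, and leading coefficient dividing $Q$. Then for every correlation sequence $\alpha$ of order $k$ and every multiple $t$ of $Q^\ell$ with $0\le t<M^D/Q^\ell$,
\[
\bigl|\E_{y\in[M]}\alpha(P(y))-\E_{y\in[M]}\alpha(P(y)+t)\bigr|\le C\exp(-(\log w)^c).
\]
\end{thm}

The second is the Gowers uniformity of the von Mangoldt function $\Lambda$. For large $Z$ put $z=\exp((\log Z)^{1/10})$ and $\Lambda_z(n)=\prod_{p<z}\frac p{p-1}1_{p\nmid n}$. If there is a Siegel zero $\beta$ in the sense of \cite{tt}, with character $\chi$ of conductor $q_*<z$, put $\tilde\Lambda(n)=\Lambda_z(n)(1-\chi(n)n^{\beta-1})$, and recall that $1-\beta\gg1/q_*$. Otherwise put $\tilde\Lambda=\Lambda_z$ and $q_*=\infty$.

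\begin{thm}\label{primes}
For every $s\ge2$,
\[
\|\Lambda-\tilde\Lambda\|_{U^s[Z]}\ll\exp(-(\log Z)^c),\qquad
\|\tilde\Lambda-\Lambda_z\|_{U^s[Z]}\ll q_*^{-c}.
\]
If $q<z$ is divisible by all primes up to $w$, $(r,q)=1$ and $M\asymp Z/q$, then
\[
\Bigl\|\frac{\varphi(q)}q\Lambda_z(q\,\cdot+r)-1\Bigr\|_{U^s[M]}\ll w^{-c}.
\]
\end{thm}

The first estimate is due to Leng \cite{le}; see \cite[Proposition 4.6]{mtw}. The second is \cite[Theorem 2.5]{tt}. The third is a standard consequence of the fundamental lemma of the sieve, the local factors being $1+O(p^{-2})$ for $p\nmid q$; see \cite[Section 5]{tt} and \cite[Proposition 3.2]{kmtt}.

We also need two lemmas. The first is a form of \cite[Lemma 3.5]{fhk}.

\begin{lma}\label{vn}
Let $T$ be a measure preserving action of $\Z^d$, let $p_1,\ld,p_j\colon\Z\to\Z^d$ be polynomials of degree at most $D$, and let $f_1,\ld,f_j$ take values in $[-1,1]$. There is $s=s(j,D)$ such that for every real function $\phi$ supported on $[M]$,
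\[
\Bigl\|\E_{y\in[M]}\phi(y)\prod_iT(p_i(y))f_i\Bigr\|_{L^2}\ll_{j,D}\|\phi\|_{U^s[M]}.
\]
\end{lma}

\begin{proof}
Discard the constant polynomials. If none remains, the left side is at most $|\E\phi|$. Otherwise let $p_1$ have the least degree. The square of the left side is bounded by a constant times the average over $|t|<M$ of norms of the same kind, with weight $\phi(y)\phi(y+t)$ and polynomials $p_i(y)-p_1(y)$, $p_i(y+t)-p_1(y)$. For each $t$, the new family has as many distinct leading coefficients as the old one in every degree above $\deg p_1$, and fewer in degree $\deg p_1$. We conclude by PET induction \cite{bl} and the inequality $\E_t\|\phi\cdot\phi(\cdot+t)\|_{U^s[M]}\ll\|\phi\|_{U^{s+1}[M]}^2$.
\end{proof}

The second lemma deals with multiple roots of $h$. Its alternation of Cauchy--Schwarz and telescoping comes from Durcik, Kova\v c and Thiele \cite{dkt}.

\begin{lma}\label{stable}
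Let $\alpha$ be a correlation sequence of order $k$ whose transformations satisfy $T_i^N=\mathrm{id}$, and let $H_0\supset\ld\supset H_J$ be subgroups of $\Z/N\Z$. For some $j<J$, the averages of $\alpha$ over the cosets of $H_{j+1}$ in $H_j$ differ from one another by $O_k(J^{-2^{-k}})$.
\end{lma}

\begin{proof}
Put $T_0=\mathrm{id}$. For $0\le r\le k$ and $\tau=(\tau_1,\ld,\tau_r)$ let
\[
f_i^\tau=\prod_{\omega\in\{0,1\}^r}\Bigl(\prod_{l=1}^r(T_iT_{l-1}^{-1})^{\omega_l\tau_l}\Bigr)f_i,\qquad
\alpha_r(n,\tau)=\int\prod_{i=r}^kT_i^nf_i^\tau\,d\mu .
\]
Then $\alpha_0=\alpha$, and $\alpha_k$ does not depend on $n$. For each $l\le r$, composing with $T_{l-1}^{-n}$ gives
\begin{equation}\label{gram}
\alpha_r(n,\tau)=\int v(n)\,v(n+\tau_l)\,d\mu,
\end{equation}
where the functions $v(n)$ do not depend on $\tau_l$. When $l=r$ we also have $\alpha_{r-1}(n,\tau')=\int f_{r-1}^{\tau'}v(n)\,d\mu$, with $\tau'=(\tau_1,\ld,\tau_{r-1})$.

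Fix $j$. Let $\bar\alpha_r$ be the function on $H_j^{r+1}$ obtained by averaging $\alpha_r$ over cosets of $H_{j+1}$ in every variable. Let $o_r(j)$ be its oscillation and $a_r(j)$ its mean, and put $o_{k+1}(j)=0$. By Cauchy--Schwarz,
\[
|\bar\alpha_{r-1}(t,\tau')-\bar\alpha_{r-1}(t',\tau')|^2\le
\bar\alpha_r(t,\tau',0)+\bar\alpha_r(t',\tau',0)-2\bar\alpha_r(t,\tau',t'-t)\le2o_r(j).
\]
Hence $\bar\alpha_r(n,\tau)$ is within $(2o_{r+1}(j))^{1/2}$ of $B(\tau)=\E_{n\in H_j}\bar\alpha_r(n,\tau)$.

By \eqref{gram}, $B$ is positive definite in each variable separately, so $B\le B(0)$. A positive definite function $b$ of one variable satisfies $|b-\E b|\le b(0)-\E b$. If $B_l$ is the average of $B$ in its first $l$ variables, it follows that $|B_{l-1}-B_l|\le B(0)-B_l$. Downward induction on $l$ now gives $|B-\E B|\le2^r(B(0)-\E B)$. Since $\E B=a_r(j)$ and $\bar\alpha_r(0,0)=a_r(j+1)$,
\[
o_r(j)\le2^{r+1}\bigl(a_r(j+1)-a_r(j)\bigr)+C\,o_{r+1}(j)^{1/2}.
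\]
The first term telescopes, so $\E_jo_r(j)\ll J^{-1}+(\E_jo_{r+1}(j))^{1/2}$. Therefore $\E_jo_0(j)\ll J^{-2^{-k}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $D=\deg h$, $N_0=N(\delta)$, $\eta=N_0^{-2d-3}$ and $\alpha(n)=\mu(A\cap\bigcap_iT_i^{-n}A)$. With constants $C_0,C_1,C_2$ chosen large in this order, put
\[
J=\lceil(C_0/\eta)^{2^k}\rceil,\qquad w=\lceil\exp((\log N_0)^{C_1})\rceil,\qquad Z=\lceil\exp(w^{C_2})\rceil .
\]
We write $o(\eta)$ for a quantity that these choices make smaller than any fixed multiple of $\eta$. It suffices to find a prime $p\le Z$ with $h(p)>0$ and $\alpha(h(p))\gg\eta$.

Let $W_0=\prod_{p\le w}p^w$. Put $W=W_0$ if $q_*\ge W_0^{w^2}$, and $W=W_0q_*^w$ otherwise. In both cases $\log W\le w^{O(1)}$. By admissibility $h$ has a root $x_p$ in the $p$-adic units for every $p$, say of multiplicity $m_p$. Following Lucier \cite{lu}, let $\lambda$ be the completely multiplicative function with $\lambda(p)=p^{m_p}$. Fix a multiple $N$ of $W^w$ with $h(Z)/8\le N\le h(Z)/4$.

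We first choose a modulus. Define $\tilde\alpha$ on $\Z/4N\Z$ by
\[
\tilde\alpha(n)=4^{-k}(1-|n-N|/N)_+\,\alpha(n),\qquad0\le n<4N.
\]
This is a correlation sequence for the coordinate shifts on $X\times(\Z/4N\Z)^k$. To see this, take all the functions equal to $1_A(T_1^{y_1}\cdots T_k^{y_k}x)$ for $y\in[0,4N)^k$, then restrict $f_0$ to $y\in[0,N)^k$ and $f_1$ to $N\le y_1<2N$.

For any $b\in\N$, the set $\{y\in[N_0]^d:T(by)x\in A\}$ has density at least $\delta/2$ for a set of $x$ of measure at least $\delta/2$. So $\sum_{n\le N_0}\alpha(bn)\ge\delta/(2N_0^d)\ge N_0^{-2d}$; the last step holds because a singleton contains no configuration. Sum this over the multiples $b$ of $\lambda(W^{j+1})$ between $N/(2N_0)$ and $N/N_0$. We find that $\tilde\alpha$ has average $\gg\eta$ on each of the groups $H_j=\lambda(W^{j+1})\Z/4N\Z$, $0\le j\le J$. As $W\mid\lambda(W)$, Lemma~\ref{stable} provides $q\in\{W,\ld,W^J\}$ such that, with $N_1=4N/\lambda(q)$,
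\begin{equation}\label{classes}
\E_{0\le n<N_1,\ n\equiv t\ (W)}\ \tilde\alpha(\lambda(q)n)\gg\eta\qquad\text{for every }t.
\end{equation}

Choose $0\le r<q$ with $r\equiv x_p\pmod{q\Z_p}$ for all $p\mid q$. Then $(r,q)=1$, and
\[
P(y)=h(qy+r)/\lambda(q)
\]
has integer coefficients. It satisfies the hypotheses of Theorem~\ref{comp} with $Q=q^{D+1}$. Take $\ell,C$ from that theorem and let $M$ be the largest multiple of $Q^C$ with $qM+r\le Z$. Then $P(M)\ge N_1/2$, and $|P'|\ll N_1/M$ on $[0,M]$.

Put $V=Q^\ell$, $K=M^D/V^2$ and $\nu_V(n)=\#\{y\bmod V:P(y)\equiv n\ (V)\}$. If $|P(1)|+VK\le n\le P(M)$, the inequalities $n-VK<P(y)\le n$ hold on a subinterval of $[1,M]$ of length $\gg VKM/N_1$, which is much larger than $V$. So for uniform $y\in[M]$ and $t\in V\{0,\ld,K-1\}$, the probability that $P(y)+t=n$ is $\gg\nu_V(n)/N_1$. Theorem~\ref{comp} gives
\begin{equation}\label{dense}
\E_{y\in[M]}\alpha(h(qy+r))\ge c\,\E_{0\le n<N_1}\nu_V(n)\tilde\alpha(\lambda(q)n)-o(\eta).
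\end{equation}

We claim that $\E|\nu_V-\nu_W|=o(\eta)$. Let $p\mid W$. The coefficient of $y^{m_p}$ in $h(x_p+qy)/\lambda(q)$ has the same $p$-adic valuation as $h^{(m_p)}(x_p)/m_p!$. This number is nonzero and has one of finitely many minimal polynomials, so its valuation is $O(1)$. Hence $v=v_p(P'(y))$ is less than $w/2$ for $y\in\Z_p$ outside a set of measure $O(2^{-w/3D})$. For such $y$, by Hensel's lemma, $P$ maps $y+p^{w-v}\Z_p$ uniformly onto $P(y)+p^w\Z_p$. Thus the image of Haar measure under $P$ is within $O(2^{-w/3D})$, in total variation, of a $p^w$-periodic measure. The claim follows by summing over the $w^{O(1)}$ primes dividing $W$. With \eqref{classes} and \eqref{dense} it gives
\[
\E_{y\in[M]}\alpha(h(qy+r))\gg\eta.
\]

It remains to insert the primes. By Lemma~\ref{vn} and Theorem~\ref{primes}, the last estimate persists with the weight $\frac{\varphi(q)}q\Lambda_z(qy+r)$. Put $\rho(y)=1$ if $W=W_0$, and $\rho(y)=1-\chi(r)(qy+r)^{\beta-1}$ otherwise. Then $\rho(y)\asymp\rho(M)$ for $\sqrt M\le y\le M$, and in the second case $\rho(M)\gg1/q_*$. Restricting a Gowers norm to our progression costs a factor $q^{O(1)}$. So by Theorem~\ref{primes} the function $\Lambda(qy+r)-\rho(y)\Lambda_z(qy+r)$ has $U^s[M]$ norm $\rho(M)\,o(\eta)$. Using Lemma~\ref{vn} again, we get
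\[
\E_{y\in[M]}\Lambda(qy+r)\alpha(h(qy+r))\gg\eta\,\frac{q\rho(M)}{\varphi(q)},\qquad
\E_{y\in[M]}\Lambda(qy+r)\ll\frac{q\rho(M)}{\varphi(q)}.
\]
Higher prime powers, and the finitely many arguments at which $h\le0$, contribute $O(Z^{-1/3})$. The required prime therefore exists.
\end{proof}

When $h(1)=0$ or $h(-1)=0$, Theorem~\ref{main1} without bounds is due to Frantzikinakis, Host and Kra \cite{fhk}, and for $d=1$ to Wooley and Ziegler \cite{wz}. For intersective polynomials at integer arguments see \cite{bll} and \cite{fs}; the latter treats pairwise independent polynomials, whereas ours are proportional. Ergodic analogues of Theorem~\ref{comp} were proved in \cite{f} for powers of one transformation and in \cite{fk} for two transformations.

In dimension one, bounds were obtained in \cite{pr}, \cite{pss} and \cite{as}, and along the shifted primes in \cite{tt} and \cite{kmtt}; see also \cite{nb}. Kravitz, Kuca and Leng \cite{kkl2} treated corners whose side is a value of a polynomial with a simple integer root, and \cite{pw} treats corners whose side is a perfect power. For linear $h$, Theorem~\ref{comp} is trivial and \eqref{bound} is what the method of \cite{kmtt} gives.

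Where good estimates for $N(\delta)$ are known, we get the following.

\begin{thm}\label{density}
Let $h$ be admissible, and suppose that $k\le2$ or that $\vm_1,\ld,\vm_k$ are parallel. If $A\subset[N]^d$ contains no configuration $x,x+h(p)\vm_1,\ld,x+h(p)\vm_k$ with $p$ prime and $h(p)>0$, then
\[
|A|\ll N^d\exp(-(\log\log N)^c).
\]
\end{thm}

\begin{proof}
In these cases $N(\delta)\le\exp(C\log^C(2/\delta))$. For $k\le2$ this follows from the corners theorem of \cite{jllos}, by pulling back under $(a,b)\mapsto x+a\vm_1+b\vm_2$; the sign of $n$ is fixed by first intersecting the set with a reflected copy. For parallel vectors it follows from \cite{oa}. Apply Theorem~\ref{main1} to $E=A+2N\Z^d$, and note that a configuration in $E$ of diameter less than $N$ lies in one translate of $A$.
\end{proof}

The parallel case with $k\ge3$ relies on the recent preprint \cite{oa}; using \cite{lss2} instead costs one more logarithm. For comparison, the density bound in \cite[Theorem 1.3]{kmtt} for progressions with difference $(p-1)^2$ is $(\log\log\log N)^{-c}$, even for three terms.

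\medskip
We turn to Theorem~\ref{comp}. We shall remove the points of the configuration one at a time, each time paying with a factor of one-dimensional origin at another point, until only such a factor is left.

Fix $w,Q,P,M$ as in the theorem. Functions of $x\in\Z^k$ are from now on periodic with values in $[-1,1]$, and $\E_x$ is the mean. All constants, lists and levels produced below are independent of $w,Q,P,M$ and of the functions. We take $w$, and the power of $Q$ dividing $M$, large in terms of them. A quantity is {\it negligible\/} if it is $O(\exp(-(\log w)^c))$; in particular $1/Q$ is negligible. We write $a\lesssim b$ if $|a|\le C|b|^c$ up to a negligible term. This relation is transitive, and by Jensen's inequality it may be averaged.

\medskip\noindent{\bf Definition.}
A {\it progression of level $\ell$\/} is a set $I=\{y_0+Q^\ell y:0\le y<M/Q^{2\ell}\}\subset[M]$. For a sequence $\alpha$ we put $\la\alpha\ra_I=\E_{y\in I}\alpha(P(y))$ and $\alpha_t=\alpha(\cdot+t)$. We also put
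\[
S_\ell=\{Q^\ell y:0\le y<M^D/Q^{2\ell}\}.
\]
An integer is {\it $\ell$-small\/} if it is a multiple of $Q^\ell$ of size $O(M^D/Q^{\ell+1})$.
\medskip

A shift by an $\ell$-small integer changes the uniform measure on $S_\ell$ by $O(1/Q)$. The elements of $S_{\ell+1}$ are $\ell$-small, and so are the differences of values of $P$ on a progression of level $\ell+2$. To {\it refine\/} $I$ is to partition it into progressions of a higher level.

A {\it box\/} $B$ is a finite tuple of integer vectors together with a level $\ell$. It carries the random vector $z=\sum_{u\in B}t_uu$, with independent uniform $t_u\in S_\ell$. A single vector counts as a box. For a list of boxes $B_1,\ld,B_r$, take two independent copies $z_i^0,z_i^1$ of each variable and put
\[
\Delta_zf(x)=\prod_{\omega\in\{0,1\}^r}f\Bigl(x+\sum_iz_i^{\omega_i}\Bigr),\qquad
\|f\|_{B_1,\ld,B_r}^{2^r}=\E_z\E_x\Delta_zf(x).
\]
A {\it cylinder product\/} in $z_1,\ld,z_r$ is a product of $r$ functions bounded by $1$, the $i$th of which does not depend on $z_i$. We use three facts.

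\smallskip
(a) For a cylinder product $\kappa$ and any $\Phi$, the Gowers--Cauchy--Schwarz inequality gives $|\E_z\Phi\kappa|^{2^r}\le\E_{z^0,z^1}\prod_\omega\Phi(z^\omega)$. Conversely, fixing $z^1$ turns the right side into a correlation of $\Phi$ with a cylinder product. So $\|f\|_{B_1,\ld,B_r}$ is equivalent under $\lesssim$ to the largest correlation of $f(x+\sum z_i)$ with a cylinder product, which may depend on $x$.

\smallskip
(b) In the sense of $\lesssim$, the norm increases if a box is replaced by one that has a sufficiently high level and lies in its rational span. Indeed, in the correlation from (a), add the new variable to the old one and then fix the old one. The norm also increases if a box is added to the list, as one sees by adding its variable to $x$. We therefore suppress the levels of boxes and raise them when needed.

\smallskip
(c) Call $g$ {\it $u$-invariant\/} if, for some bounded $\ell$ and every $\ell$-small $t$, we have $g(x+tu)=g(x)$ outside a set of density $O(1/Q)$. Let $\cA$ be part of a basis of $\Z^k$. An {\it $\cA$-product\/} is a function $g=\prod_{u\in\cA}g_u$ in which $g_u$ is $u$-invariant. For variables $a_u$ of a high level, $g(x+\sum a_uu)$ is a cylinder product in $a$ outside a negligible set. By (a), $\|fg\|_{\cA,\cC}\lesssim\|f\|_{\cA,\cC}$ for any list $\cC$.

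In the other direction, write $S_\ell=V\{0,\ld,K-1\}$, let $x_u$ be the coordinates of $x$ in the basis, and put
\[
a_u(x)=V\bigl(\lfloor(x_u+o_u)/V\rfloor\bmod K\bigr),\qquad\bar x=x-\sum_{u\in\cA}a_u(x)u.
\]
If $x$ and the offsets $o_u$ are random, then $\bar x$ and $a(x)\in S_\ell^{\cA}$ are uniform and independent. So for suitable offsets the substitution $(x,a)\mapsto(\bar x,a(x))$ does not decrease a given average. It turns $x+\sum a_uu$ into $x$, and a cylinder product in $a$ into an $\cA$-product.

\smallskip
We quote two further results. The first is a special case of the main theorem of Kravitz, Kuca and Leng \cite{kkl1}, applied on a large cube.

\begin{thm}\label{box}
Let $p_1,\ld,p_j\in\Z^k[y]$ have degree $D$ and distinct leading coefficients $b_1,\ld,b_j$. There are $s$ and $C$, depending only on $j,k,D$, such that if $0<\eta<1/2$, $K\ge\eta^{-C}$ and
\[
\Bigl|\E_x\E_{y\in[K]}f_0(x)\prod_if_i(x+p_i(y))\Bigr|\ge\eta,
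\]
then the box norm of $f_0$ along the progressions $b_i\cdot[-K^D,K^D]$, each taken $s$ times, is at least $\eta^C$.
\end{thm}

For the second we use the terminology of \cite{lss}; nilpotent groups are connected and simply connected. A nilsequence $F(g(n)\Gamma)$ has {\it size\/} $L\ge2$ if $G/\Gamma$ has dimension at most $L$, and its complexity and the Lipschitz norm of $F$ are at most $e^L$. Part (i) below is the inverse theorem of Leng, Sah and Sawhney \cite{lss}. Part (ii) is Leng's equidistribution theorem with its factorization lemma \cite{le}; see also \cite[Section 5]{lss}.

\begin{thm}\label{nil}
The implied constants below depend only on $s$.

{\rm(i)} If $|f|\le1$ and $\|f\|_{U^{s+1}[K]}\ge e^{-L}$, then $f$ has correlation at least $\exp(-L^{O(1)})$ on $[K]$ with a nilsequence of degree $s$ and size $L^{O(1)}$ that is bounded by $1$.

{\rm(ii)} Let $F(g(n)\Gamma)$ have degree $s$ and size $L$, where $G$ is $r$-step nilpotent and $F$ has a vertical frequency $\xi$ of height at most $e^L$ on the $r$th term of the lower central series. Suppose that $|\E_{n\in[K]}F(g(n)\Gamma)|\ge e^{-L}$ and $K\ge\exp(L^{O(1)})$. Then there are horizontal characters $\eta_i$, whose heights and norms $\|\eta_i\circ g\|_{C^\infty[K]}$ are at most $\exp(L^{O(1)})$, such that $\xi$ vanishes on the $r$-fold commutators of $G'=\bigcap\ker\eta_i$. Moreover, any polynomial sequence $\tilde g$ with $\|\eta_i\circ\tilde g\|_{C^\infty[K']}\le1$ for all $i$ factors as $\varepsilon g'\gamma$. Here $g'$ is a polynomial sequence in $G'$, $\varepsilon$ is $(\exp(L^{O(1)}),K')$-smooth, and $\gamma$ is $\exp(L^{O(1)})$-rational with $\gamma\Gamma$ of period at most $\exp(L^{O(1)})$.
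\end{thm}

\medskip\noindent{\bf Definition.}
Let $\cT_s$ be the convex hull of the sequences $n\mapsto\E_{\sigma\in\Z}\prod_{i=1}^s\theta_i(n+i\sigma)$, where the $\theta_i\colon\Z\to[-1,1]$ are periodic. A {\it twisted function\/} of order $s$ is a function $f(x;n)$, periodic in $x$, with $f(x;\cdot)\in\cT_s$ for all $x$. A function of $x$ alone is {\it plain}.
\medskip

The class $\cT_s$ increases with $s$ and contains the constants in $[-1,1]$. It is closed under shifts, and also under products: write the second averaging variable as $\sigma+\sigma'$ and average over $\sigma'$ last. Its generators are one-dimensional correlations, since
\begin{equation}\label{encode}
\E_\sigma\prod_{i=1}^s\theta_i(n+i\sigma)=s!\;\E_{\sigma}\prod_{i=0}^s\tilde\theta_i(\sigma+c_in).
\end{equation}
Here $c_0=0$ and $\tilde\theta_0=1_{s!\Z}$, while for $i\ge1$ we take $c_i=s!/i$ and let $\tilde\theta_i(\sigma)$ be $\theta_i(\sigma/c_i)$ if $c_i\mid\sigma$ and $0$ otherwise.

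\begin{lma}\label{pet}
Let $p_i(y)=P(y_i+j_iQ^\ell y)$, where the $y_i$ are any integers and the $j_i$ are bounded positive integers. Let $u_i$ be boundedly many bounded nonzero integer vectors such that the $j_i^Du_i$ are distinct, and let $K\ge M/Q^{O(1)}$. If $f_0$ is plain and the other $f_i$ are twisted of order $s$, then
\[
\E_x\E_{y\in[K]}f_0(x)\prod_if_i\bigl(x+p_i(y)u_i;\,p_i(y)\bigr)\lesssim\|f_0\|_{\cC},
\]
where $\cC$ is a list of the $u_i$ with repetitions.
\end{lma}

\begin{proof}
By convexity we may assume that each $f_i(x;\cdot)$ is a generator of $\cT_s$. Apply \eqref{encode}, regarding its variable $\sigma$ as a new coordinate, one for each $i$. This gives an average of plain functions to which Theorem~\ref{box} applies. Since $f_0$ ignores the new coordinates, the resulting progressions act on it as $b_iu_i\cdot[-K^D,K^D]$, with integers $b_i$ dividing a bounded power of $Q$. The argument of (b) replaces them by boxes.
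\end{proof}

The next lemma is the one-dimensional case. Its proof, by reduction of the step, follows \cite{kkl2} and \cite{as}.

\begin{lma}\label{base}
For all $s,\ell$ there is $\ell'$ such that $\la\psi-\psi_t\ra_I$ is negligible whenever $\psi\in\cT_s$, $I$ has level $\ell$ and $t\in S_{\ell'}$.
\end{lma}

\begin{proof}
First let $\phi(n)=F(g(n)\Gamma)$ be a nilsequence of bounded degree and of size $L$. We show, by induction on the step $r$ of $G$, that $|\la\phi-\phi_t\ra_I|<e^{-L}$ if $w\ge\exp(L^C)$ and $\ell'$ is large. For $r=0$ the sequence is constant.

Suppose that the bound fails for some $r\ge1$. After a vertical Fourier expansion, which replaces $L$ by $L^{O(1)}$, we may assume that $F$ has a vertical frequency $\xi$. One of $\la\phi\ra_I$ and $\la\phi_t\ra_I$ is large. So Theorem~\ref{nil}(ii) applies to $g\circ R$, where $R(y)$ is $P(y_0+Q^\ell y)$ or $P(y_0+Q^\ell y)+t$. Write $\eta_i\circ g(n)=\sum_j\beta_jn^j$ for one of the characters it provides. The coefficient of $y^l$ in $R$ is $O(Q^{O(1)}M^{D-l})$, and the leading one divides a bounded power of $Q$. Examining the coefficients of $y^{Dj}$ in $\eta_i\circ g\circ R$, in decreasing order of $j$, we obtain
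\[
\beta_j\in Q^{-C}\Z+O(Q^CM^{-Dj})\qquad(j\ge1).
\]
Consequently, for a large $\ell_1$ and any $n_0=O(QM^D)$, the sequence $\tilde g(n)=g(n_0+Q^{\ell_1}n)$ satisfies $\|\eta_i\circ\tilde g\|_{C^\infty[K']}\le1$ with $K'=|S_{\ell_1}|$. It therefore factors as $\varepsilon g'\gamma$.

Refine $I$ to level $\ell_1+3$, and let $\ell'\ge\ell_1+2$. For each piece $I'$, choose $n_0$ so that $P(I')\cup(P(I')+t)\subset n_0+Q^{\ell_1}[K']$. On this set $\varepsilon$ varies by at most $\exp(L^{O(1)})/Q$, and $\gamma\Gamma$ is a constant $\gamma_0\Gamma$ because its period divides $Q$. So there, up to an error of the same size, $\phi$ is a nilsequence of size $L^{O(1)}$ on $\gamma_0^{-1}G'\gamma_0$. Since $\xi$ kills the $r$-fold commutators of this group, it descends to a quotient of step less than $r$. A polynomial sequence on a progression extends to $\Z$, so the induction hypothesis applies on each $I'$. This is a contradiction.

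Now let $\psi$ be given by \eqref{encode}, and suppose that $|\la\psi-\psi_t\ra_I|\ge e^{-L}$ with $w\ge\exp(L^C)$. As a function of $\tilde\theta_i$, the difference is a constant multiple of $\E\,\tilde\theta_iF$ for some periodic $F$ bounded by $1$. Putting $F$ in place of $\tilde\theta_i$ and using Lemma~\ref{pet}, we see that a box norm of $F$, of some order $s'\ge2$, is at least $e^{-O(L)}$. Hence $\Z$ has a periodic tiling by translates of an $s'$-fold sumset $S_{\ell_2}+\cdots+S_{\ell_2}$ such that the $U^{s'}$ norm of $F$ on a tile is at least $e^{-O(L)}$ on average. By Theorem~\ref{nil}(i), we may replace $\tilde\theta_i$ by a function that is a real nilsequence of size $L^{O(1)}$ on each tile, and the difference stays at least $\exp(-L^{O(1)})$. Do this for each $i$ in turn, and then refine $I$. For each piece $I'$ and all $\sigma$ outside a set of density $O(1/Q)$, each $\sigma+c_in$ stays in one tile as $n$ ranges over $P(I')\cup(P(I')+t)$. The product in \eqref{encode} is then a nilsequence in $n$ of size $L^{O(1)}$, and we contradict the first part.
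\end{proof}

\medskip\noindent{\bf Definition.}
A {\it system\/} is a nonempty set $\cV$ of vertices of the simplex $\{0,e_1,\ld,e_k\}\subset\Z^k$, each declared plain or twisted and carrying a function $f_v$ of that kind. Its sequence is
\[
\alpha(n)=\E_x\prod_{v\in\cV}f_v(x+nv;n).
\]
An {\it edge\/} is a difference of two distinct points of $\cV$. For a subspace $U\subset\Q^k$, the system is {\it $U$-regular\/} if every coset of $U$ contains at most one twisted point.
\medskip

The following proposition is the heart of the argument. What matters in (ii) is that the edges in $\cA$ occur only once.

\begin{prp}\label{ind}
Consider a $U$-regular system of bounded order and a progression $I$ of bounded level.

{\rm(i)} If $\cV$ lies in one coset of $U$, then there is a bounded $\ell'$ such that $\la\alpha-\alpha_t\ra_I$ is negligible for all $t\in S_{\ell'}$.

{\rm(ii)} If $v_0\in\cV\ne\{v_0\}$ and $v_0+U$ contains no twisted point, then $\la\alpha\ra_I\lesssim\|f_{v_0}\|_{\cA,\cC}$. Here $\cA$ lists once each the edges $u-v_0$ that lie in $U$, and $\cC$ is a list of edges not in $U$.
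\end{prp}

\begin{proof}
We may assume that both parts hold for all proper subspaces of $U$. We first show how to remove a point that is not alone in its coset.

Let $v\ne v'$ be points of $\cV$ in one coset of $U$, in which no point other than $v'$ is twisted. Put $u_*=v'-v$, and let $\cA$ consist of the edges $u-v$ for the remaining points $u$ of $\cV$ in that coset. Then $\cA\cup\{u_*\}$ is part of a basis of $\Z^k$. Let
\[
G(x,n)=\prod_{u\ne v}f_u(x+n(u-v);n),
\]
so that $\alpha(n)=\E_xf_v(x)G(x,n)$. Let $F(x)$ be either $\la G(x,\cdot)\ra_I$ or $\frac12\la G(x,\cdot)-G(x,\cdot+t)\ra_I$. Since $G(x,n+t)$ has the same form as $G(x,n)$, the estimates for $F$ that follow are uniform in $t$. We claim that
\begin{equation}\label{claim}
\|F\|_{L^2}\lesssim\|F\|_{\cA,u_*,\ld,u_*,\cC}
\end{equation}
for some list $\cC$ of edges not in $U$.

Apply Lemma~\ref{pet} to $\E F^2$, with one copy of $F$ expanded. Together with (b), this gives $\|F\|_{L^2}\lesssim\|F\|_{\cA,B_1,\ld,B_r}$ for some boxes $B_i$ made of edges. Suppose that one of them, say $B_r$, spans a subspace $U'\subset U$ with $u_*\notin U'$. The system is $U'$-regular and $v+U'$ contains no twisted point. By (ii) for $U'$, and by (b), every system of this shape satisfies
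\begin{equation}\label{ih}
\la\alpha\ra_I\lesssim\|f_v\|_{\cA,\cC'}
\end{equation}
for a nonempty list $\cC'$ of edges not in $U'$. We show that $B_r$ may be replaced by the boxes $B_r\cup\{b\}$, $b\in\cC'$.

By (a) and (c),
\[
\|F\|_{\cA,B_1,\ld,B_r}\lesssim\E_{x,z}F\Bigl(x+\sum_iz_i\Bigr)g(x,z)\prod_{i\le r}\kappa_i(x,z),
\]
where $g(\cdot,z)$ is an $\cA$-product and $\kappa_i$ does not depend on $z_i$. Write $z'=(z_1,\ld,z_{r-1})$ and
\[
\Phi(x,z')=\E_{z_r}F\Bigl(x+\sum_iz_i\Bigr)g(x,z)\prod_{i<r}\kappa_i(x,z).
\]
The correlation above is at most $(\E\Phi^2)^{1/2}$. In $\E\Phi^2$ expand one copy of $\Phi$, and then the function $F$ inside it, treating its two terms separately if there are two. For fixed $x$, $z_r$ and $y\in I$, remove the $\kappa_i$ by applying (a) in the variables $z'$. What is left is an average of quantities $\la\alpha\ra_I$ for systems of the same shape, in which $v$ carries the function $\prod_\omega\Phi(x,z'^\omega)g(x,z'^\omega,z_r)$. Now \eqref{ih} and (c) give
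\[
\E\Phi^2\lesssim\E_{z'^0,z'^1}\Bigl\|\prod_\omega\Phi(\cdot,z'^\omega)\Bigr\|_{\cA,\cC'}.
\]
Let $a=(a_u)$ and $\zeta=(\zeta_b)$ be the vector variables of $\cA$ and $\cC'$. Raising the norm to its defining power and using (a), we get
\[
\E\Phi^2\lesssim\E_{x,a,\zeta,z'}\,\Phi\Bigl(x+\sum a_u+\sum\zeta_b,\;z'\Bigr)\,\kappa(x,a,\zeta,z'),
\]
where $\kappa$ is a cylinder product in the variables $a_u$, $\zeta_b$ and $z_i$, $i<r$.

Insert the definition of $\Phi$. The new factors $\kappa_i$ omit $z_i$. The factors of $g$ omit the respective $a_u$, up to a negligible error. The key point is that $\kappa$ does not involve $z_r$. Replace $z_r$ by $z_r+\sum_{b\in\cC'}z_{r,b}$, where the $z_{r,b}$ are independent variables of $B_r$ at a higher level, and fix $z_r$. The factor of $\kappa$ that omits $\zeta_b$ now omits the pair $(\zeta_b,z_{r,b})$. So by (a) and (b),
\[
\|F\|_{\cA,B_1,\ld,B_r}\lesssim\|F\|_{\cA,\,B_1,\ld,B_{r-1},\,(B_r\cup\{b\})_{b\in\cC'}}.
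\]
This replaces one box by boundedly many boxes of larger span, so it can be repeated only boundedly often. At the end every box either has $u_*$ in its span or contains an edge outside $U$, and \eqref{claim} follows from (b).

Next we make use of \eqref{claim}. Let $u_*$ occur there $s\ge1$ times, at level $\ell_1$, and let $a,\zeta$ be the variables of $\cA,\cC$. The defining power of the norm is the average over $a,\zeta$ of $\E_x\Theta(x)\Psi(x)$, where
\[
\Theta=\Delta_{a,\zeta}F,\qquad\Psi(x)=\E_\tau\prod_{\omega\in\{0,1\}^s\setminus\{0\}}\Theta\bigl(x+(\omega\cdot\tau)u_*\bigr),
\]
and each $\tau_i$ is the difference of two independent elements of $S_{\ell_1}$. Fix the second copies of $a$ and $\zeta$, and make the substitution in (c). We obtain
\begin{equation}\label{inverse}
\|F\|_{L^2}\lesssim\E_{x,\zeta}F\Bigl(x+\sum\zeta_b\Bigr)\,g(x,\zeta)\,\Psi(x,\zeta)\,\kappa(x,\zeta),
\end{equation}
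where $g(\cdot,\zeta)$ is an $\cA$-product and $\kappa$ is a cylinder product in $\zeta$, absent if $\cC$ is empty.

The map $x\mapsto a(x)$ is constant along $u_*$. Hence each sequence $n\mapsto\Psi(x-nu_*,\zeta)$ has the form $\E_\tau\prod_{\omega\ne0}\theta(n-\omega\cdot\tau)$ with $|\theta|\le1$. Fix $n_0$, and replace $\tau_i$ by $\tau_i-2^{i-1}\sigma$, with $\sigma$ uniform in $S_{\ell_1+1}=V\{0,\ld,K-1\}$. Up to $O(1/Q)$, the sequence becomes an average of sequences
\[
\E_{\sigma\in S_{\ell_1+1}}\prod_{j=1}^{2^s-1}\theta_j(n-n_0+j\sigma).
\]
Replace $\theta_j$ by the periodic function $m\mapsto\theta_j\bigl(jV(\lfloor m/(jV)\rfloor\bmod K)\bigr)$, and let $\sigma$ range over $\Z$. When $n-n_0$ is $(\ell_1+2)$-small, this changes the value by $O(1/Q)$. For such $n$, therefore,
\[
\Psi(x,\zeta)=f(x+nu_*;n)+O(1/Q)
\]
with a twisted function $f$ of order $2^s-1$. Also, if $n-n_0$ is small enough, the factor $g_b(x,\zeta)$ of $g$ belonging to $b\in\cA$ equals $g_b(x+nb-n_0b,\zeta)$ outside a negligible set.

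In $G(x,n)$, the function at $v'$ is evaluated at $x+nu_*$ and the function at $v+b$ is evaluated at $x+nb$. We have thus proved the following.

\smallskip
$(*)$ Suppose that $f_v$ is a product of boundedly many functions $(g\Psi)(\cdot,\zeta)$. Then there is a bounded $\ell_2$ such that for every $n_0$, and all $n$ with $n-n_0$ being $\ell_2$-small, $\alpha(n)$ is within $O(1/Q)$ of the sequence of a $U$-regular system on $\cV\setminus\{v\}$. In this system $v'$ is twisted, and the functions outside $v+U$ are unchanged.

\smallskip
We now prove (i), by induction on $|\cV|$. If $|\cV|=1$, then $\alpha\in\cT_s$ for a bounded $s$ and Lemma~\ref{base} applies. Otherwise choose $v,v'$ as above and take the second form of $F$, so that $|\la\alpha-\alpha_t\ra_I|\le2\|F\|_{L^2}$. All edges lie in $U$, so $\cC$ is empty. Thus \eqref{inverse} bounds $\la\alpha-\alpha_t\ra_I$, in the sense of $\lesssim$, by the same quantity with $f_v=g\Psi$. Refine $I$ and take $\ell'$ large. For each piece $I'$, statement $(*)$ applies on all of $P(I')\cup(P(I')+t)$ with a single $n_0$. The induction hypothesis finishes the proof of (i).

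For (ii), if $v_0$ is alone in its coset we use Lemma~\ref{pet}. Otherwise we induct on the number of points outside $v_0+U$. If there are none, then by (i), $\la\alpha\ra_I$ differs negligibly from an average of the quantities
\[
\E_{t\in S_{\ell'}}\E_xf_{v_0}(x)\prod_{b\in\cA}f_{v_0+b}\bigl(x+(n+t)b\bigr),
\]
with $\cA$ as in (ii). Replace $x$ by $x+\sum a_bb$ and $t$ by $t-\sum a_b$, where $a_b\in S_{\ell'+1}$. The factor indexed by $b$ does not depend on $a_b$, so (a) gives $\la\alpha\ra_I\lesssim\|f_{v_0}\|_{\cA}$.

For the inductive step it suffices to bound $\la\alpha\ra_I$, in the sense of $\lesssim$, by an average of quantities $|\la\alpha'\ra_{I'}|$ of the following kind. Each $\alpha'$ belongs to a $U$-regular system with one outside point fewer, the points of $v_0+U$ are still plain, and $v_0$ carries $\Delta_\zeta f_{v_0}$, where $\zeta$ is the variable of a list $\cC$ of edges not in $U$. Indeed, the induction hypothesis then gives
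\[
\la\alpha\ra_I\lesssim\E_\zeta\|\Delta_\zeta f_{v_0}\|_{\cA,\cC''}\le\|f_{v_0}\|_{\cA,\cC'',\cC}.
\]

Suppose first that some other coset contains two points. Choose $v,v'$ in it as above, and take the first form of $F$, so that $|\la\alpha\ra_I|\le\|F\|_{L^2}$. In \eqref{inverse}, expand $F$ and remove $\kappa$ by (a). This replaces $f_u$ by $\Delta_\zeta f_u$ for $u\ne v$, and $f_v$ by $\prod_\omega(g\Psi)(\cdot,\zeta^\omega)$. Refining $I$ and applying $(*)$ removes $v$, as required.

Otherwise there is a point $v\notin v_0+U$, possibly twisted, that is alone in its coset. Define $G$ relative to $v$ as before. Write $I=\{y_0+Q^\ell y:y\in[K]\}$ and $\phi_x(y)=G(x,P(y_0+Q^\ell y))$. For each $x$, \eqref{encode} and Lemma~\ref{vn} remove the factor $f_v(x;\cdot)$. For some bounded $s$ we get
\[
\la\alpha\ra_I\lesssim\E_x\|\phi_x\|_{U^s[K]}^{2^s}.
\]
The right side is an average over cubes $(y+\omega\cdot\tau)_\omega$ in $[K]$. Shift $\tau_i$ by $2^{i-1}y'$, with $y'\in[K/Q]$; this costs $O(1/Q)$. For fixed $y$ and $\tau$ we are left with
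\[
\E_x\E_{y'\in[K/Q]}\,\phi_x(y)\prod_{\omega\ne0}\phi_x(y+\omega\cdot\tau+j_\omega y'),\qquad j_\omega=\sum_i2^{i-1}\omega_i .
\]
The vectors $j_\omega^D(u-v)$ are distinct. So Lemma~\ref{pet} applies, with the plain function $x\mapsto\phi_x(y)$ as $f_0$, and gives
\[
\la\alpha\ra_I\lesssim\E_{y\in I}\|G(\cdot,P(y))\|_{\cC}^{2^{|\cC|}}=\E_\zeta\E_{y\in I}\E_x\Delta_\zeta G(x,P(y)).
\]
Here $\cC$ is a list of edges $u-v$, and none of them lies in $U$. The last expression is an average over the systems on $\cV\setminus\{v\}$ with functions $\Delta_\zeta f_u$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
For each point $x$ of the probability space, extend the functions $y\mapsto f_i(T_1^{y_1}\cdots T_k^{y_k}x)$ periodically from a large cube in $\Z^k$. As the cube grows, this exhibits $\alpha$ as a pointwise limit of averages of sequences of plain systems. Apply Proposition~\ref{ind}(i) with $U=\Q^k$ and $I=[M]$.
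\end{proof}

The passage from $f_v$ to the dual function $F$, and the Cauchy--Schwarz step that moves differences inside $F$, come from the degree lowering method of Peluse and Prendiville \cite{pp}. The proof of \eqref{claim} is a concatenation argument in the sense of Tao and Ziegler \cite{tz}. An ergodic concatenation theorem in which some directions are kept fixed, as those of $\cA$ are here, appears in \cite{dkkst}.

\medskip\noindent{\bf Remark.}
We expect that \eqref{bound} can be improved to $p\le\exp((\log N(\delta))^C)$. This would replace $\log\log N$ by $\log N$ in Theorem~\ref{density}, which for configurations of at least three points is the best possible shape, by Behrend's construction. We have not proved it. The second exponential in \eqref{bound} comes from the modulus $W$, which is divisible by all primes up to $w$.

\begin{thebibliography}{99}

\bibitem{as} D. Altman, M. Sawhney,
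\emph{On polynomial progressions via transference}, preprint, 2025.

\bibitem{bl} V. Bergelson, A. Leibman,
\emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems},
J. Amer. Math. Soc. {\bf9} (1996), 725--753.

\bibitem{bll} V. Bergelson, A. Leibman, E. Lesigne,
\emph{Intersective polynomials and the polynomial Szemer\'edi theorem},
Adv. Math. {\bf219} (2008), 369--388.

\bibitem{blz} V. Bergelson, A. Leibman, T. Ziegler,
\emph{The shifted primes and the multidimensional Szemer\'edi and polynomial van der Waerden theorems},
arXiv:1007.1839.

\bibitem{dkkst} S. Donoso, A. Koutsogiannis, B. Kuca, W. Sun, K. Tsinas,
\emph{Resolving the joint ergodicity problem for Hardy sequences}, preprint, 2025.

\bibitem{dkt} P. Durcik, V. Kova\v c, C. Thiele,
\emph{Power-type cancellation for the simplex Hilbert transform},
J. Anal. Math. {\bf139} (2019), 67--82.

\bibitem{f} N. Frantzikinakis,
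\emph{Multiple ergodic averages for three polynomials and applications},
Trans. Amer. Math. Soc. {\bf360} (2008), 5435--5475.

\bibitem{fhk} N. Frantzikinakis, B. Host, B. Kra,
\emph{The polynomial multidimensional Szemer\'edi theorem along shifted primes},
Israel J. Math. {\bf194} (2013), 331--348.

\bibitem{fk} N. Frantzikinakis, B. Kuca,
\emph{Degree lowering for ergodic averages along arithmetic progressions},
J. Anal. Math. {\bf154} (2024).

\bibitem{fs} N. Frantzikinakis, D. Sclosa,
\emph{Multidimensional Szemer\'edi theorem for pairwise independent jointly intersective polynomials},
arXiv:2610.18657.

\bibitem{go} W. T. Gowers,
\emph{Hypergraph regularity and the multidimensional Szemer\'edi theorem},
Ann. of Math. (2) {\bf166} (2007), 897--946.

\bibitem{jllos} M. Jaber, Y. P. Liu, S. Lovett, A. Ostuni, M. Sawhney,
\emph{Quasipolynomial bounds for the corners theorem}, arXiv:2504.07006.

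\bibitem{kmtt} B. Krause, H. Mousavi, T. Tao, J. Ter\"av\"ainen,
\emph{Quantitative bounds for sets lacking polynomial progressions with shifted prime difference},
arXiv:2608.19525.

\bibitem{kkl1} N. Kravitz, B. Kuca, J. Leng,
\emph{Quantitative concatenation for polynomial box norms}, arXiv:2407.08636.

\bibitem{kkl2} N. Kravitz, B. Kuca, J. Leng,
\emph{Corners with polynomial side length}, arXiv:2407.08637.

\bibitem{le} J. Leng,
\emph{Efficient equidistribution of nilsequences}, arXiv:2312.10772.

\bibitem{lss} J. Leng, A. Sah, M. Sawhney,
\emph{Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm}, arXiv:2402.17994.

\bibitem{lss2} J. Leng, A. Sah, M. Sawhney,
\emph{Improved bounds for Szemer\'edi's theorem}, arXiv:2402.17995.

\bibitem{lu} J. Lucier,
\emph{Intersective sets given by a polynomial}, Acta Arith. {\bf123} (2006), 57--95.

\bibitem{mtw} L. Matthiesen, J. Ter\"av\"ainen, M. Wang,
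\emph{Quantitative asymptotics for polynomial patterns in the primes}, arXiv:2405.12190.

\bibitem{oa} OpenAI,
\emph{Quasipolynomial bounds for arithmetic progressions}, preprint, 2026, github.com/openai/math.

\bibitem{pp} S. Peluse, S. Prendiville,
\emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. {\bf238} (2024).

\bibitem{pss} S. Peluse, A. Sah, M. Sawhney,
\emph{Effective bounds for Roth's theorem with shifted square common difference}, arXiv:2309.08359.

\bibitem{pr} S. Prendiville,
\emph{Quantitative bounds in the polynomial Szemer\'edi theorem: the homogeneous case},
Discrete Anal. 2017, Paper No. 5.

\bibitem{tt} T. Tao, J. Ter\"av\"ainen,
\emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions}, arXiv:2107.02158.

\bibitem{tz} T. Tao, T. Ziegler,
\emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors},
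Discrete Anal. 2016, Paper No. 13.

\bibitem{wz} T. Wooley, T. Ziegler,
\emph{Multiple recurrence and convergence along the primes},
Amer. J. Math. {\bf134} (2012), 1705--1732.

\bibitem{nb}
\emph{Quantitative polynomial Szemer\'edi theorems along shifted primes with nil-Bohr restrictions},
arXiv:2612.10726.

\bibitem{pw}
\emph{Quantitative bounds for corners with a perfect-power difference}, arXiv:2612.12147.

\end{thebibliography}
\end{document}
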